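\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\l}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\dist{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Painlev\'e IV asymptotics for a modified Laguerre weight by a linear change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dai and Kuijlaars on the Painlev\'e IV asymptotics of the recurrence coefficients for the weight $z^{-n+\nu}e^{-Nz}(z-1)^{2b}$. In the variable $\l=\sqrt{n/2}\,(z-1)$, the orthogonal polynomials satisfy exactly the jump conditions of the Painlev\'e IV Riemann-Hilbert problem, with a gamma density in place of a Gaussian. The theorem then follows from the convergence of the one to the other and a single a priori estimate. No $g$-function, conformal map or distinction of cases is needed.
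\end{abstract}

\section{Introduction and statement of results}

\subsection{Modified Laguerre weights}

For real $\alpha$, $b$ and positive $N$, put
\[
w(z)=z^{\alpha}e^{-Nz}(z-1)^{2b},\qquad 0<\arg z<2\pi,\quad 0<\arg(z-1)<2\pi .
\]
Let $\Sigma$ be a loop in a horizontal strip that starts and ends at $+\infty$ and goes once around $[0,\infty)$ counterclockwise. We write
\[
\langle f\rangle=\frac1{2\pi i}\int_\Sigma f(z)w(z)\,dz .
\]
A monic polynomial $\pi_k$ of degree $k$ is orthogonal if $\langle z^j\pi_k\rangle=0$ for $0\le j<k$, and we then put $h_k=\langle\pi_k^2\rangle=\langle z^k\pi_k\rangle$. The weight is complex, so $\pi_k$ need not exist or be unique. Our subject is the recurrence
\begin{equation}\label{3term}
\pi_{n+1}(z)=(z-b_n)\pi_n(z)-a_n\pi_{n-1}(z)
\end{equation}
in the limit $n\to\infty$, where all three polynomials belong to the weight with
\begin{equation}\label{scaling}
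\alpha=-n+\nu,\qquad N=n+\sqrt2\,L\,n^{1/2},
\end{equation}
and $b,\nu,L$ are fixed real numbers.

For $b=0$ these are Laguerre polynomials with a large negative parameter, which were analyzed by Kuijlaars and McLaughlin \cite{km1,km2}. For general $b$, Dai and Kuijlaars \cite{dk} expressed the asymptotics of $a_n$ and $b_n$ through a solution of the Painlev\'e IV equation. They applied the Deift/Zhou steepest descent method to the Riemann-Hilbert (RH) problem of Fokas, Its and Kitaev \cite{fik}. Their proof treats $\nu>0$ and $\nu<0$ separately. It uses $g$-functions on $n$-dependent trajectories, a local parametrix built with a conformal map, and a second order expansion of the error matrix.

The closest later works that we know concern planar orthogonal polynomials, which lead to the subfamily $\nu+2b=0$. Bertola, Elias Rebelo and Grava \cite{beg} treat it for $0<\nu<1$, and Lee and Yang \cite[Section 7]{ly} outline an argument for it. These authors work directly with the Szeg\H{o} curve
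\[
\mathcal S=\{z:\ |ze^{1-z}|=1,\ |z|\le1\},
\]
and they also use a local parametrix. The function $z^n(1-1/z)^\nu$, which we use as a normalization, is their outer approximation of $\pi_n$.

Here we compare the orthogonal polynomials with the Painlev\'e IV problem in the whole plane at once. The point is an exact identity, Lemma \ref{lem-M}(a), which puts both problems on the same fixed contour with the same Stokes multipliers. What follows it uses familiar ideas. Rescaling a RH problem and comparing its jumps with those of a model goes back to Deift and Zhou \cite{dz}, and our final estimate is the usual small norm argument \cite[Chapter 7]{deift}, used as an a priori bound.

\subsection{Painlev\'e IV equation}\label{sec-piv}

We recall the special solution that appears in \cite{dk}. Put $\Theta=-b$ and $\Theta_\infty=\nu+b$, and let
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
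\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
The Stokes multipliers are
\begin{equation}\label{stokes}
\begin{aligned}
s_1&=e^{(2\nu+3b)\pi i}-e^{-b\pi i}, & s_2&=e^{b\pi i},\\
s_3&=e^{-(2\nu+b)\pi i}-e^{-b\pi i}, & s_4&=-e^{(2\nu+b)\pi i}.
\end{aligned}
\end{equation}
Set $S_j=I+s_j\sigma_-$ for $j=1,3$ and $S_j=I+s_j\sigma_+$ for $j=2,4$. Let $Q_j$ be the $j$th open quadrant, and let $\gamma_j$ be the ray $\arg\l=(j-1)\pi/2$, oriented outwards. The $+$ side of a contour is on its left. Powers of $\l$ are taken with $-\pi/2<\arg\l<3\pi/2$. The RH problem for the $2\times2$ matrix $\Psi(\l,s)$ is as follows.
\begin{enumerate}
\item[(a)] $\Psi$ is analytic in each $Q_j$, with continuous boundary values for $\l\ne0$.
\item[(b)] $\Psi_+=\Psi_-S_j$ on $\gamma_j$ for $j=1,2,3$, and $\Psi_+=\Psi_-S_4e^{2\pi i\Theta_\infty\sigma_3}$ on $\gamma_4$.
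\item[(c)] Uniformly as $\l\to\infty$,
\[
\Psi=\Big(I+\frac{\Psi_{-1}}{\l}+\frac{\Psi_{-2}}{\l^2}+O(\l^{-3})\Big)e^{(\l^2/2+s\l)\sigma_3}\l^{-\Theta_\infty\sigma_3}.
\]
\item[(d)] $\Psi\,\cC_4^{-1}\l^{b\sigma_3}$ continues analytically from $Q_4$ to a neighborhood of $0$, where $\cC_4=I-e^{(2\nu+3b)\pi i}\sigma_-$.
\end{enumerate}

We take the same facts from isomonodromy theory as \cite{dk} does; see \cite{jm} and \cite[Section 5.1, Theorem 5.2]{fikn}. The solution $\Psi$ is meromorphic in $s$, and (c) is locally uniform in $s$ away from its poles. It satisfies the Lax pair
\begin{equation}\label{lax}
\partial_\l\Psi=\big((\l+s)\sigma_3+A_0+\l^{-1}A_{-1}\big)\Psi,\qquad
\partial_s\Psi=(\l\sigma_3+A_0)\Psi,
\end{equation}
where
\[
A_0=\begin{pmatrix}0&y\\ \frac{2(K-\nu)}{y}&0\end{pmatrix},\qquad
A_{-1}=\begin{pmatrix}-b-K&-\frac{uy}2\\ \frac{2K(K+2b)}{uy}&b+K\end{pmatrix},
\]
and
\[
y=-2(\Psi_{-1})_{12},\qquad u=-2s-\frac{y'}{y},\qquad K=\tfrac14(-u'+u^2+2su+4\Theta).
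\]
The function $u$ is a meromorphic solution of the Painlev\'e IV equation
\[
u''=\frac{(u')^2}{2u}+\frac32u^3+4su^2+2(s^2+1-2\Theta_\infty)u-\frac{8\Theta^2}{u},
\]
which we call the special solution.

Suppose that $L$ is not a pole of $u$. Then $K$, $y$ and $1/y$ are holomorphic at $L$, and the second equation in \eqref{lax} continues $\Psi$ holomorphically to $s=L$. Condition (c) persists there, by the maximum principle in $s$. So the RH problem is solvable at $s=L$, and $y(L)\neq0$. The quotient $K(K+2b)/u$ stands for $\frac y2(A_{-1})_{21}$, which is finite even if $u(L)=0$. For $b=0$ one has $A_{-1}=0$, and the quotient is $0$.

\subsection{Statement of results}

The main result is Theorem 1.1 of \cite{dk}.

\begin{thm}\label{thm1}
Let $b\in\mathbb R$ and $\nu\in\mathbb R\setminus\mathbb N_0$. Let $L\in\mathbb R$ not be a pole of the special solution $u$, and assume \eqref{scaling}. For all large $n$, the polynomials $\pi_n$ and $\pi_{n-1}$ exist and are unique, $h_{n-1}\ne0$, and $a_n=h_n/h_{n-1}$ satisfies
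\begin{equation}\label{an}
a_n=\frac{\nu-K(L)}{n}+O(n^{-3/2}).
\end{equation}
Any $\pi_{n+1}$ satisfies \eqref{3term} with this $a_n$, and there is exactly one $\pi_{n+1}$ if $a_n\ne0$. If $K(L)\ne\nu$, then $a_n\neq0$ for large $n$ and
\begin{equation}\label{bn}
b_n=1+\frac{\sqrt2}{\sqrt n}\left[\frac{K(L)\big(K(L)+2b\big)}{u(L)\big(K(L)-\nu\big)}-L\right]+O(n^{-1}).
\end{equation}
\end{thm}

If $K(L)=\nu$, then \eqref{an} holds, but it does not decide whether $a_n\ne0$. In that case the existence of $\pi_{n+1}$ is conditional on $a_n\neq 0$, as it is in \cite[Proposition 2.1]{dk}.

The same estimate gives the second theorem of \cite{dk}.

\begin{thm}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, let $K(L)\neq\nu$. Then every neighborhood of $\mathcal S$ contains all zeros of $\pi_n$ once $n$ is large.
\end{thm}

Our proofs never use the condition $\nu\notin\mathbb N_0$. Both theorems therefore also hold for $\nu\in\mathbb N_0$, a case left open in \cite{dk}, whenever the special solution is defined.

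\subsubsection*{Outline of the rest of the paper}

Section \ref{sec-op} collects elementary facts on Cauchy transforms. Section \ref{sec-comp} contains the comparison with $\Psi$ and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec-zeros}.

\section{The RH problem for orthogonal polynomials}\label{sec-op}

We work with a single row of the RH problem of \cite{fik}, so that its solvability need not be known in advance. Let
\[
V=\{p \text{ polynomial}:\ \deg p\le n,\ \langle z^jp\rangle=0\text{ for }0\le j\le n-2\}.
\]
Counting conditions gives $\dim V\ge2$.

Let $\Sigma_d$ be the counterclockwise loop at distance $d$ from $[0,\infty)$. For a polynomial $p$, consider
\[
\frac1{2\pi i}\int_{\Sigma_d}\frac{p(t)w(t)}{z-t}\,dt .
\]
We call this integral $c(z)$ if $d<\dist(z,[0,\infty))$, and $q(z)$ if $d>\dist(z,[0,\infty))$. By Cauchy's theorem neither depends on $d$. Thus $q$ is entire, $c$ is analytic in $\mathbb C\setminus[0,\infty)$, and the residue theorem gives
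\begin{equation}\label{cq}
c=q+pw .
\end{equation}

\begin{lem}\label{lem-c}
For fixed $n$ and $k$, uniformly as $z\to\infty$ in $\mathbb C\setminus[0,\infty)$,
\begin{equation}\label{c-exp}
c(z)=\sum_{j=0}^{k-1}\frac{\langle z^jp\rangle}{z^{j+1}}+O(z^{-k-1}).
\end{equation}
If $p=\pi_n$, then
\begin{equation}\label{pc}
\pi_n(z)c(z)=\frac{h_n}{z-1}+\frac{\langle(z-1)\pi_n^2\rangle}{(z-1)^2}+O(z^{-3}).
\end{equation}
\end{lem}

\begin{proof}
If $\dist(z,[0,\infty))\ge2$, compute $c$ on $\Sigma_1$. Otherwise use \eqref{cq} and compute $q$ on $\Sigma_3$; the term $pw$ is then exponentially small. In both cases $|z-t|\ge1$, and \eqref{c-exp} follows from
\[
\frac1{z-t}=\sum_{j=0}^{k}\frac{t^j}{z^{j+1}}+\frac{t^{k+1}}{z^{k+1}(z-t)} .
\]
Next, $(\pi_n(z)-\pi_n(t))/(z-t)$ has degree $n-1$ in $t$. By orthogonality, $\pi_nc$ is therefore the transform $c$ of the polynomial $\pi_n^2$, and \eqref{pc} follows from \eqref{c-exp}.
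\end{proof}

\section{Comparison with the RH problem for $\Psi$}\label{sec-comp}

\subsection{Preliminaries}

From now on $s=L$ and $n$ is large. The letter $C$ denotes constants that depend only on $b,\nu,L$. We put
\[
\ep=\sqrt{2/n},\qquad z=1+\ep\l,\qquad m=n-\nu,
\]
and we regard every function of $z$ also as a function of $\l$. With the principal logarithm, define
\[
\theta=\tfrac12\l^2+L\l,\qquad \theta_n=\tfrac12\big(N(z-1)-m\log z\big).
\]
Let $G=e^{-2\theta}$. Let $G_n=e^{-2\theta_n}=z^me^{-N(z-1)}$ for $z\notin(-\infty,0]$, and $G_n=0$ for $z\in(-\infty,0]$.

The matrices $\cC_1=\cC_4S_1$, $\cC_2=\cC_1S_2$ and $\cC_3=\cC_2S_3$ are found from \eqref{stokes}:
\begin{equation}\label{Cj}
\begin{aligned}
\cC_1&=\begin{pmatrix}1&0\\-e^{-b\pi i}&1\end{pmatrix},&
\cC_2&=\begin{pmatrix}1&e^{b\pi i}\\-e^{-b\pi i}&0\end{pmatrix},\\
\cC_3&=\begin{pmatrix}e^{-2\nu\pi i}&e^{b\pi i}\\-e^{-b\pi i}&0\end{pmatrix},&
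\cC_4&=\begin{pmatrix}1&0\\-e^{(2\nu+3b)\pi i}&1\end{pmatrix}.
\end{aligned}
\end{equation}
They also satisfy $\cC_3S_4e^{2\pi i\Theta_\infty\sigma_3}=e^{2\pi ib\sigma_3}\cC_4$. Conditions (b) and (d) therefore say that
\begin{equation}\label{E}
\Psi=E(\l)\,\l^{-b\sigma_3}\,\cC_j\qquad\text{in }Q_j,
\end{equation}
with one entire matrix function $E$. By (c) and Liouville's theorem, $\det E=\det\Psi=1$. Hence
\[
P=\Psi e^{-\theta\sigma_3}\l^{\Theta_\infty\sigma_3}=I+\frac{\Psi_{-1}}\l+\frac{\Psi_{-2}}{\l^2}+O(\l^{-3})
\]
and its inverse are bounded for $|\l|\ge1$. By (b), the jump of $P$ on $\gamma_j$ is
\begin{equation}\label{Pjump}
P_+=P_-\begin{cases}I+s_j\l^{2\Theta_\infty}G\,\sigma_-,& j=1,3,\\
I+s_j\l^{-2\Theta_\infty}G^{-1}\sigma_+,& j=2,4,\end{cases}
\end{equation}
where $\arg\l=(j-1)\pi/2$.

\subsection{First transformation $p\mapsto M$}

Define
\[
\rho=z^n(1-1/z)^\nu,\qquad \kappa=-e^{N-b\pi i}\ep^{-2\Theta_\infty},\qquad
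v=\kappa w\rho=\kappa e^{-Nz}(z-1)^{\nu+2b}.
\]
The power in $\rho$ is principal, and $0<\arg(z-1)<2\pi$ in $v$. So $\rho$ is analytic and nonzero off $[0,1]$, and $v$ is analytic and nonzero off $[1,\infty)$. To $p\in V$ we attach the row vector
\begin{equation}\label{Mdef}
M=(\kappa q,\ p)\,T,\qquad
T=\begin{cases}\begin{pmatrix}\rho&0\\ v&1/\rho\end{pmatrix},&\re\l>0,\\[14pt]
\begin{pmatrix}\rho&-1/v\\ v&0\end{pmatrix},&\re\l<0.\end{cases}
\end{equation}
By \eqref{cq}, this is the same as
\begin{equation}\label{Mc}
M=(M_1,M_2)=\begin{cases}(\kappa\rho c,\ p/\rho),&\re\l>0,\\
(\kappa\rho c,\ p/\rho-\kappa c/v),&\re\l<0.\end{cases}
\end{equation}

\begin{lem}\label{lem-M}
\begin{enumerate}
\item[\rm(a)] There is a row vector $F$, analytic for $z\notin(-\infty,0]$, such that
\[
M=F\,\Psi\,e^{-\theta_n\sigma_3}\l^{\Theta_\infty\sigma_3}=F\,P\,e^{(\theta-\theta_n)\sigma_3}.
\]
\item[\rm(b)] $M$ is analytic in each $Q_j$ and has continuous boundary values for $\l\ne0$. It satisfies \eqref{Pjump} with $G_n$ in place of $G$.
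\item[\rm(c)] For fixed $n$ and $p$, we have $M=M_\infty+O(1/\l)$ uniformly as $\l\to\infty$, where
\[
M_\infty=\big(\kappa\langle z^{n-1}p\rangle,\ \text{the coefficient of $z^n$ in $p$}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take the principal branch of $z^m$ and put
\[
\xi=\ep^\nu z^m\l^\nu,\qquad \eta=\ep^{-\nu}e^{-N(z-1)}\l^{\nu+2b},\qquad
\Delta=(\ep^\nu z^me^{\theta_n})^{\sigma_3}.
\]
Multiplying out the diagonal factors gives
\begin{equation}\label{key}
\Delta\,\l^{-b\sigma_3}\,\cC_j\,e^{-\theta_n\sigma_3}\l^{\Theta_\infty\sigma_3}
=\begin{pmatrix}(\cC_j)_{11}\,\xi&(\cC_j)_{12}/\eta\\(\cC_j)_{21}\,\eta&(\cC_j)_{22}/\xi\end{pmatrix}.
\end{equation}
Now compare branches. We have $\rho=z^m(z-1)^\nu$ with principal powers. So $\rho=\xi$ in $Q_1,Q_2,Q_4$, and $\rho=e^{-2\nu\pi i}\xi$ in $Q_3$. In $v$, the argument of $z-1$ is $\arg\l$ in $Q_1,Q_2,Q_3$ and $\arg\l+2\pi$ in $Q_4$. So $v=-e^{-b\pi i}\eta$ in $Q_1,Q_2,Q_3$, and $v=-e^{(2\nu+3b)\pi i}\eta$ in $Q_4$. By \eqref{Cj}, the matrix \eqref{key} is therefore equal to $T$ in $Q_j$, for each $j$. In view of \eqref{E}, part (a) holds with $F=(\kappa q,p)\Delta E^{-1}$.

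(b) Analyticity and continuity are read off from \eqref{Mdef}. At $z=0$ we use that $\rho\to0$, since $m>0$. Off the half-line $z\le0$, the jumps follow from (a) in the same way as \eqref{Pjump} follows from the definition of $P$. On that half-line $T$ has no jump, in agreement with $G_n=0$.

(c) For $p\in V$, \eqref{c-exp} gives $c=\langle z^{n-1}p\rangle z^{-n}+O(z^{-n-1})$. Also $\rho=z^n(1+O(1/z))$. For $\re z\le1$ we have $|e^{Nz}|\le e^N$, so $c/v=O(|z|^{-n-\nu-2b})=O(1/z)$ there. Now use \eqref{Mc}.
\end{proof}

\subsection{Convergence of the jumps}

On the real axis $G_n$ is a multiple of a gamma density, and on the imaginary axis $1/G_n$ is the characteristic function of a shifted and rescaled gamma variable. The next lemma is thus a form of the central limit theorem.

\begin{lem}\label{lem-clt}
We have $\theta_n-\theta=O(\ep)$ on $|\l|=1$. For each $k>0$ there is $C_k$ such that, for large $n$ and $|\l|\ge1$,
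\[
|G_n-G|\le C_k\ep|\l|^{-k}\ \text{ on }\mathbb R,\qquad
|G_n^{-1}-G^{-1}|\le C_k\ep|\l|^{-k}\ \text{ on }i\mathbb R .
\]
\end{lem}

\begin{proof}
Put $x=\ep\l$. By \eqref{scaling},
\[
2\theta_n=n\big(x-\log(1+x)\big)+2L\l+\nu\log(1+x).
\]
Since $n\ep^2=2$, Taylor's formula gives $|\theta_n-\theta|\le C\ep|\l|^3\le C$ for $1\le|\l|\le\ep^{-1/3}$. In this range $|G_n^{\pm1}-G^{\pm1}|\le C\ep|\l|^3|G^{\pm1}|$. This suffices, because $G$ has Gaussian decay on $\mathbb R$ and $G^{-1}$ has Gaussian decay on $i\mathbb R$.

For $|\l|\ge\ep^{-1/3}$ we have $|\l|^{-3}\le\ep$. So it is enough to bound $G_n$ on $\mathbb R$, and $G_n^{-1}$ on $i\mathbb R$, by $O(|\l|^{-k-3})$ uniformly in $n$. We may assume $m\ep^2\ge1$ and $m\ge2l$, where $l=k+3$. On $i\mathbb R$, Bernoulli's inequality gives
\[
|G_n^{-1}|=(1+\ep^2|\l|^2)^{-m/2}\le\big(1+|\l|^2/(2l)\big)^{-l}.
\]
On $\mathbb R$ we need only consider $x>-1$, where $x-\log(1+x)\ge\frac14\min(x^2,|x|)$. For large $n$,
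\begin{align*}
\log G_n&=-m\big(x-\log(1+x)\big)-(2L+\nu\ep)\l\\
&\le-\tfrac14|\l|\min(|\l|,\ep^{-1})+C|\l|\le-|\l| .\qedhere
\end{align*}
\end{proof}

\subsection{Final transformation $M\mapsto R$}

Let $\Gamma$ consist of the unit circle, oriented clockwise, and the parts of the rays $\gamma_j$ outside it. This contour does not depend on $n$. We use the standard fact that the boundary values of the Cauchy integral are bounded operators on $L^2(\Gamma)$; see \cite{bk} or \cite[Chapter 7]{deift}.

\begin{prop}\label{prop-main}
For large $n$, the linear map $p\mapsto M_\infty$ is a bijection from $V$ to $\mathbb C^2$. As $\l\to\infty$ along $\arg\l=\pi/4$,
\[
M=M_\infty+\frac{M_{-1}}\l+\frac{M_{-2}}{\l^2}+O(\l^{-3}),
\]
where $|M_{-k}-M_\infty\Psi_{-k}|\le C\ep|M_\infty|$ for $k=1,2$.
\end{prop}

\begin{proof}
Define $R=F$ for $|\l|<1$ and $R=MP^{-1}$ for $|\l|>1$. By Lemma \ref{lem-M}, $R$ is analytic off $\Gamma$ and continuous up to the boundary of each component of $\mathbb C\setminus\Gamma$. Moreover $R=M_\infty+O(1/\l)$ at infinity, and $R_+=R_-J$ on $\Gamma$ with
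\[
J-I=\begin{cases}
P\big(e^{(\theta-\theta_n)\sigma_3}-I\big)P^{-1}&\text{on the circle},\\
s_j\l^{2\Theta_\infty}(G_n-G)\,P_-\sigma_-P_-^{-1}&\text{on }\gamma_1,\gamma_3,\\
s_j\l^{-2\Theta_\infty}(G_n^{-1}-G^{-1})\,P_-\sigma_+P_-^{-1}&\text{on }\gamma_2,\gamma_4 .
\end{cases}
\]
Since $P^{\pm1}$ are bounded on $\Gamma$, Lemma \ref{lem-clt} gives $|J-I|\le C\ep|\l|^{-4}$.

Put $f=R_+-R_-=R_-(J-I)$. Cauchy's formula in each component gives
\begin{equation}\label{cauchy}
R(\l)=M_\infty+\frac1{2\pi i}\int_\Gamma\frac{f(t)}{t-\l}\,dt ,
\end{equation}
and so $\|R_--M_\infty\|_2\le C\|f\|_2$. Writing $f=(R_--M_\infty)(J-I)+M_\infty(J-I)$, we obtain
\[
\|\l^3f\|_2\le C\ep\big(\|f\|_2+|M_\infty|\big).
\]
Here $\|f\|_2\le\|\l^3f\|_2<\infty$, because $|\l|\ge1$ on $\Gamma$ and $R_-$ is bounded. For large $n$ the first term on the right can be absorbed. With the Cauchy-Schwarz inequality this gives
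\begin{equation}\label{apriori}
\|\l^2f\|_1\le C\|\l^3f\|_2\le C\ep|M_\infty| .
\end{equation}

If $M_\infty=0$, then $f=0$, so $R=0$, $M=0$ and $p=0$. The map $p\mapsto M_\infty$ is thus injective, and it is bijective because $\dim V\ge2$.

Finally, insert
\[
\frac1{t-\l}=-\frac1\l-\frac t{\l^2}+\frac{t^2}{\l^2(t-\l)}
\]
in \eqref{cauchy}. Along $\arg\l=\pi/4$ we get $R=M_\infty+R_{-1}/\l+R_{-2}/\l^2+O(\l^{-3})$, with $|R_{-k}|\le C\ep|M_\infty|$ by \eqref{apriori}. Since $M=RP$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}
We first record three coefficients of $\Psi$. Insert (c) in the first equation of \eqref{lax}. The terms of order $\l^0$ and $\l^{-1}$ give
\[
[\Psi_{-1},\sigma_3]=A_0,\qquad
[\Psi_{-2},\sigma_3]+LA_0-\Theta_\infty\sigma_3=A_0\Psi_{-1}+A_{-1}.
\]
Also $\Psi_{-1}$ has trace zero, since $\det P=1$. Writing $r=(\Psi_{-1})_{21}$ and taking off-diagonal entries, we find
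\begin{equation}\label{coeffs}
\begin{gathered}
(\Psi_{-1})_{12}=-\frac y2,\qquad r=\frac{K-\nu}y,\\
(\Psi_{-2})_{21}+r(\Psi_{-1})_{22}=\frac{K(K+2b)}{uy}-Lr ,
\end{gathered}
\end{equation}
where $u$, $y$ and $K$ are evaluated at $L$.

\emph{The polynomial $\pi_n$.} By Lemma \ref{lem-M}(c), $p$ is a monic orthogonal polynomial of degree $n$ exactly when $p\in V$ and $M_\infty=(0,1)$. So $\pi_n$ exists and is unique, by Proposition \ref{prop-main}. For $p=\pi_n$ we have $M_1M_2=\kappa\pi_nc$ in $Q_1$, by \eqref{Mc}. Expand the left side with Proposition \ref{prop-main} and \eqref{coeffs}, and the right side with \eqref{pc}. The coefficients of $\l^{-1}$ and $\l^{-2}$ give
\begin{equation}\label{hn}
\frac{\kappa h_n}{\ep}=r+O(\ep),\qquad
\frac{\kappa\langle(z-1)\pi_n^2\rangle}{\ep^2}=\frac{K(K+2b)}{uy}-Lr+O(\ep).
\end{equation}

\emph{The polynomial $\pi_{n-1}$.} The elements of $V$ of degree less than $n$ are the multiples of the polynomial $p=\beta z^{n-1}+\cdots$ that has $M_\infty=(1,0)$. For this $p$ we have $M_2=p/\rho=\beta/(\ep\l)+O(\l^{-2})$ in $Q_1$. Proposition \ref{prop-main} gives
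\[
\beta/\ep=-y/2+O(\ep),
\]
which is nonzero for large $n$. Hence $\pi_{n-1}=p/\beta$ exists and is unique. The first entry of $M_\infty$ says that $\kappa\beta h_{n-1}=1$. Therefore
\[
a_n=\frac{h_n}{h_{n-1}}=\kappa h_n\beta=\ep^2\Big(-\frac{ry}2+O(\ep)\Big)=\frac{\nu-K}{n}+O(n^{-3/2}),
\]
which is \eqref{an}.

\emph{The recurrence.} Given any $\pi_{n+1}$, choose $b_n$ so that $\pi_{n+1}-(z-b_n)\pi_n$ has degree less than $n$. This difference lies in $V$, so it is a multiple of $\pi_{n-1}$. Pairing it with $z^{n-1}$ shows that the multiple is $-a_n$, which proves \eqref{3term}. Pairing \eqref{3term} with $\pi_n$ gives
\begin{equation}\label{bnh}
(b_n-1)h_n=\langle(z-1)\pi_n^2\rangle .
\end{equation}
Conversely, if $a_n\ne0$, then \eqref{bnh} determines $b_n$. The right side of \eqref{3term} is then orthogonal to $1,\dots,z^{n-1}$ and to $\pi_n$, so it is the unique $\pi_{n+1}$.

If $K\ne\nu$, then $r\ne0$, and $a_n\neq0$ for large $n$. Dividing the second relation in \eqref{hn} by the first, and using \eqref{bnh}, we get
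\[
\frac{b_n-1}{\ep}=\frac{K(K+2b)}{u(K-\nu)}-L+O(\ep),
\]
which is \eqref{bn}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec-zeros}

\begin{proof}
Take $p=\pi_n$, so that $M_\infty=(0,1)$. Fix an open neighborhood $\mathcal U$ of $\mathcal S$ and a point $z_0\notin\mathcal U$. Let $D$ be the disk of radius $1$ in the $\l$-plane whose center corresponds to $z_0$. For large $n$, the points $z$ corresponding to $D$ avoid a smaller fixed open neighborhood $\mathcal U'$ of $\mathcal S$. In particular $1/\l=O(\ep)$ on $D$. All estimates below are uniform in $z_0$.

By \eqref{cauchy},
\[
\l(R-M_\infty)=\frac1{2\pi i}\int_\Gamma\Big(\frac t{t-\l}-1\Big)f(t)\,dt .
\]
The area integral of $|t-\l|^{-1}$ over $D$ is at most $2\pi$. So by \eqref{apriori} this function is $O(\ep)$ in $L^1(D)$. Since $M=RP$, it follows that
\begin{equation}\label{mean}
\l M_1=r+O(\ep),\qquad M_2=1+O(\ep)\qquad\text{in }L^1(D).
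\end{equation}
By \eqref{Mc}, $\pi_n/\rho$ equals $M_2$ for $\re z>1$, and it equals $M_2+M_1/(\rho v)$ for $\re z<1$. Here $|\rho v|=|\l|^{2\Theta_\infty}|z|^me^{N(1-\re z)}$.

In the half-plane $\re z\le1$, the function $\psi(z)=\log|z|+1-\re z$ is negative inside $\mathcal S$ and positive outside. On the part of this half-plane outside $\mathcal U'$ we have
\[
|\psi(z)|\ge\delta\big(1+\big|\log|z|\big|+|1-\re z|\big)
\]
for some $\delta>0$, by compactness and the behavior at $0$ and $\infty$. Hence $\log|\rho v|$ and $\log|\l\rho v|$ both equal $n\psi(z)(1+o(1))$ there. Thus $1/(\rho v)$ is exponentially small outside $\mathcal S$, and $\l\rho v$ is exponentially small inside.

If $z_0$ is outside $\mathcal S$, then $\pi_n/\rho$ is analytic in $D$, and by \eqref{mean} it is $1+O(\ep)$ in $L^1(D)$. If $z_0$ is inside, then $\l v\pi_n=\l M_1+\l\rho vM_2$ is analytic in $D$, and it is $r+O(\ep)$ in $L^1(D)$. By the mean value property, the same estimates hold at the center of $D$. Since $r\ne0$, in both cases $\pi_n(z_0)\neq0$ for large $n$.
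\end{proof}

\end{document}
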